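# Birefringent Interferometry with Complete Photon Rings and Rotation in Einstein-nonlinear-electrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the long-baseline visibility of a rotating charged black hole whose two photon polarizations follow different effective metrics. The known birefringent beat law concerns a static black hole seen face-on, with its image replaced by two infinitely thin circles. We prove a beat law for the complete image, keeping every subring at its true width. It holds for any subextremal spin, any inclination and any smooth optically thin source, in any smooth weak-coupling deformation of Kerr-Newman. The signal is a sum of two beating terms, with an error that remains small over parametrically many beats. Rotation gives the two terms different periods, which are independent of the source and, at leading order, of the gravitational backreaction. Their amplitudes are explicit quasi-periodic functions of the logarithm of the baseline. For the static magnetic solution, the analysis extends to finite coupling throughout the admissible parameter domain.

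## 1 Introduction

General relativity allows light to orbit a black hole on unstable bound trajectories. Rays that approach them define a critical curve on the sky [1], and an optically thin source produces an infinite sequence of subrings converging to that curve [2,3]. These narrow features dominate an interferometric signal on long baselines, where they test photon propagation in the strong field.

In nonlinear electrodynamics (NED), such as the Euler-Heisenberg (EH) theory [4], the two polarizations generally have different characteristic cones [5,6]. De Paula et al. showed that a static black hole then casts two shadows [7]. Yuan et al. ray-traced an approximate rotating EH geometry, whose photon equations do not separate [8]. Guzmán, Fathi and Villanueva found two critical contours for the rotating García-Díaz solution, in a perturbative treatment where separation survives [9].

The interferometry of a single photon ring is better developed. Johnson et al. described the cascade of subring signals, and a scaling estimate gives a visibility decaying as the $-3/2$ power of the baseline [2,10]. Gralla showed that a thin convex curve contributes through two opposite tangent points [11]. Later work treats finite widths [12], logarithmic ring profiles [13], and higher-order images and subring asymptotics in Kerr [14,15]. Chen, Wang and Yang found beats for black holes with several photon spheres [16].

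The closest work is that of Dong, Hosseinifar, Luongo and Hassanabadi [17], who applied the last idea to birefringence. For a static black hole seen face-on, they modeled the narrowest subrings by two delta-function circles. This gave the beat spacing $\Delta u=D/|b_+-b_-|$, where $D$ is the distance and $b_\pm$ are the critical impact parameters. They checked finite-width subring sums numerically on a bounded baseline interval and stressed that the thin-ring extrapolation is a separate approximation.

That approximation does not control the full signal. At the beat baseline, the dominant subring has a width comparable to the polarization splitting, and its order diverges as the coupling tends to zero. Rotation also removes the separability on which the usual subring formulas rely. We overcome both difficulties by estimating the whole image in coordinates that move with the critical curve. The main input is the normal hyperbolicity of the photon shell, established for Kerr in Refs. [18,19].

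The principal result is the beat law (23), with periods fixed by Eq. (12) and amplitudes by Eq. (25). Section 2 specifies the geometry and source, Section 3 studies the rays, and Section 4 estimates the images. Section 5 derives the visibility, and Section 6 treats the static solution at finite coupling. All results are analytic.

## 2 Background spacetime and effective photon metrics

We use $G=c=1$ and set $M=1$ in error estimates. The EH-type Lagrangian of Refs. [7,17] is

$$\mathcal L=F-\mu\left(F^2+\tfrac74G^2\right),\qquad F=F_{\alpha\beta}F^{\alpha\beta},\quad G=F_{\alpha\beta}{}^\star F^{\alpha\beta}.\tag{1}$$

Up to conformal factors, its two inverse photon metrics are [5,8]

$$\bar g_\pm^{\alpha\beta}=g^{\alpha\beta}-c_\pm\mu F^\alpha{}_\gamma F^{\beta\gamma}+O(\mu^2),\qquad c_+=14,\quad c_-=8.\tag{2}$$

At $\mu=0$ the background is Kerr-Newman with $a^2+Q^2<M^2$ and outer horizon $r_h$. We write

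$$\Delta=r^2-2Mr+a^2+Q^2,\qquad \Sigma=r^2+a^2\cos^2\theta.$$

The backreaction on $g$ need not be known. We assume that the metrics $\bar g_\pm$ are stationary, axisymmetric and jointly smooth in position and $\mu$. Their difference from Kerr-Newman is assumed to have a smooth expansion in $1/r$ beginning at order $r^{-3}$ or beyond. This covers the model of Ref. [8] and any family of rotating solutions with this regularity and falloff.

The observer is at infinity, at any inclination $\theta_o$. Rays are traced backward with $p_t=-1$ and $p_\phi=\xi$, using $H_\pm=\frac12\Sigma\,\bar g_\pm^{\alpha\beta}p_\alpha p_\beta$. The ray parameter $\tau$ increases away from the observer.

We fix two radii $r_1<r_2$ enclosing the photon shell. The inner one is so close to $r_h$ that no Kerr-Newman ray from infinity turns at or below it, and rays reaching it count as captured. The outer one is so large that outgoing rays never return. At the screen position $\mathbf b$, the intensity is

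$$I_\pm(\mathbf b)=\int j_\pm\,d\tau .\tag{3}$$

The emissivities $j_\pm\ge0$ are arbitrary smooth functions of spatial position, momentum and $\mu$, supported in $r_1<r<r_2$. They include the redshift, the velocity field and any local NED transport factor, and they need not be axisymmetric. The source is unpolarized in the Maxwell limit, so $j_\pm=j/2$ at $\mu=0$.

For a baseline of $u$ wavelengths along $\mathbf n(\varphi)=(\cos\varphi,\sin\varphi)$, put $k=2\pi u/D$. Omitting a constant factor $D^{-2}$, the visibilities are

$$V_\pm(k,\varphi)=\int I_\pm\,e^{-ik\,\mathbf n\cdot\mathbf b}\,d^2b,\qquad V_I=V_++V_-,\qquad V_P=V_+-V_-.\tag{4}$$

Here $V_I$ is the unresolved signal and $V_P$ is the transform of the difference between the two mode images.

## 3 Null geodesics and the two critical curves

In the Maxwell limit the Hamiltonian separates [21]:

$$2H_0=\Delta p_r^2-W^2+\mathcal K,\qquad W=\frac{r^2+a^2-a\xi}{\sqrt\Delta},\qquad \mathcal K=p_\theta^2+\Big(\frac{\xi}{\sin\theta}-a\sin\theta\Big)^2.\tag{5}$$

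We shift Bardeen's screen coordinates to $\mathbf b=(\alpha+a\sin\theta_o,\beta)$. Then $\mathcal K=|\mathbf b|^2$ and $\sqrt\Delta\,W=r^2+a^2\cos^2\theta_o+ab_1\sin\theta_o$.

At a radial stationary point of $W$ one finds

$$W=\frac{2r\sqrt\Delta}{r-M},\qquad \gamma^2\equiv\Delta W\,\partial_r^2W=4r^2\left[1-\frac{M\Delta}{r(r-M)^2}\right]>0,\tag{6}$$

because $\Delta<(r-M)^2$. There is therefore at most one such point, a nondegenerate minimum $\tilde r(\xi)$. Define $\mathcal D=\mathcal K-W(\tilde r)^2$.

A ray is captured when $|\mathbf b|<W$ for all $r>r_h$. The closed shadow is thus the intersection of the regions

$$\sqrt{\Delta(r)}\,|\mathbf b|-ab_1\sin\theta_o\le r^2+a^2\cos^2\theta_o,\qquad r>r_h.\tag{7}$$

Each region is convex and bounded by a conic; related conics appear in Ref. [22]. Since $\sqrt\Delta$ has infinite slope at the horizon, the strongest constraint in each direction occurs at a finite $r>r_h$. There $r=\tilde r$ and $\mathcal D=0$. With $\hat{\mathbf b}=\mathbf b/|\mathbf b|$, the screen gradient is

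$$\nabla\mathcal D=2|\mathbf b|(\hat{\mathbf b}-\mathbf e),\qquad \mathbf e=\Big(\frac{a\sin\theta_o}{\sqrt{\Delta(\tilde r)}},0\Big),\qquad 1-\hat{\mathbf b}\cdot\mathbf e=\frac{\tilde r^2+a^2\cos^2\theta_o}{|\mathbf b|\sqrt{\Delta(\tilde r)}}>0.\tag{8}$$

The critical curve is consequently smooth. At every point it touches one of the conics from inside, so its curvature is strictly positive.

To describe nearby rays, introduce the smooth function $\zeta=\operatorname{sgn}(r-\tilde r)\,[W^2-W(\tilde r)^2]^{1/2}$. Set $X=\zeta-\sqrt\Delta\,p_r$ and $Y=\zeta+\sqrt\Delta\,p_r$. Hamilton's equations become

$$2H_0=\mathcal D-XY,\qquad \dot X=\Lambda X,\qquad \dot Y=-\Lambda Y,\qquad \Lambda=\sqrt\Delta\,\partial_r\zeta>0,\tag{9}$$

with $\Lambda=\gamma$ at $\tilde r$. The photon shell is the compact three-manifold $\mathcal T=\{X=Y=\mathcal D=0\}$. Near it, $X$, $Y$ and a point $\omega\in\mathcal T$ are coordinates on $H_\pm=0$ for small $\mu$.

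The polar motion, with $z=\cos\theta$ and $\eta=\mathcal K-(\xi-a)^2$, obeys

$$\dot z^2=\eta-(\xi^2+\eta-a^2)z^2-a^2z^4.\tag{10}$$

At $\tilde r$, the radial polynomial $\Delta(W^2-\mathcal K)$ has vanishing derivative $4r^3+2(a^2-\xi^2-\eta)r+2M\mathcal K$. Hence $\xi^2+\eta>a^2$ on the shell, and Eq. (10) describes a single-well oscillator. Bound rays lie on regular Liouville tori if $\eta>0$, and on equatorial circles with stable polar oscillations if $\eta=0$. In action-angle or elliptic normal coordinates, the derivative of the flow $\Phi^\tau$ along $\mathcal T$ grows at most linearly. The normal rates are $\pm\gamma$.

We now use the persistence theorem of Hirsch, Pugh and Shub [20, Theorem 4.1]. If the normal rates of a compact invariant manifold exceed $N$ times its tangential rates, that manifold and its local stable and unstable manifolds persist, in class $C^N$, under $C^N$-small perturbations. Here any $N$ is allowed, and $N=20$ suffices. Writing $\mu=\mu_1\sin\vartheta$ with $\mu_1$ small, and adding $\vartheta$ as a conserved periodic coordinate, gives joint regularity in $\mu$.

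For each mode, the perturbed stable and unstable manifolds are graphs $X=O(\mu)$ and $Y=O(\mu)$. Subtracting these graphs gives coordinates $\tilde X,\tilde Y$ in which invariance requires

$$\dot{\tilde X}=\Lambda_1\tilde X,\qquad \dot{\tilde Y}=-\Lambda_2\tilde Y,\qquad \Lambda_{1,2}\ge\gamma_0\equiv\tfrac12\min_{\mathcal T}\gamma.\tag{11}$$

This holds in a box $\mathcal N=\{|\tilde X|,|\tilde Y|\le d\}$ when $d$ and $\mu$ are small.

Near-critical rays enter the box through $\tilde Y=d$. At $\mu=0$ their entry value is $\tilde X=\mathcal D/d$, whose screen gradient is nonzero. By the implicit function theorem, $\tilde X=0$ defines a closed critical curve of positive curvature for each mode. Let $h_\pm(\varphi)$ be its support function, that is, the maximum of $\mathbf n(\varphi)\cdot\mathbf b$ on the curve. We write

$$\bar h=\tfrac12(h_++h_-),\qquad \delta=h_+-h_-.$$

The leading splitting follows from a standard Melnikov argument [23]. Write $H_\pm=H_0+\mu H_1^\pm+O(\mu^2)$. Along a perturbed critical ray inside the box, $X=O(\mu)$ and $Y=O(e^{-\gamma_0\tau}+|\mu|)$. The first variation of $XY$ therefore vanishes as $\tau\to\infty$.

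Because $XY$ Poisson-commutes with $H_0$, its first variation at the observer is an integral of $\{XY,H_1^\pm\}$ along the unperturbed ray. At the observer $XY=\mathcal D$, since $H_1^\pm=O(1/r)$. The integral is linear in $H_1^\pm$, so the common backreaction cancels between the modes.

In the principal frame of Kerr-Newman, $E^2+B^2=Q^2/\Sigma^2$ and the squared transverse momentum is $\mathcal K/\Sigma$. Equation (2) then gives $H_1^+-H_1^-=-3Q^2\mathcal K/\Sigma^2$, apart from a multiple of $H_0$ that does not contribute. This expression is independent of $p_r$, so its contribution to $d(XY)$ is $2\mu\,\partial_r(H_1^+-H_1^-)\,dr$. Integrating and dividing by $|\nabla\mathcal D|$ yields

$$\delta(\varphi)=\frac{12\mu Q^2|\mathbf b|}{|\hat{\mathbf b}-\mathbf e|}\int_{\tilde r}^\infty\frac{r\,dr}{[r^2+a^2\cos^2\theta(r)]^3}+O(\mu^2).\tag{12}$$

The integral follows the Kerr-Newman critical ray through the point with outward normal $\mathbf n(\varphi)$. It lies between $1/[4(\tilde r^2+a^2)^2]$ and $1/(4\tilde r^4)$, so $\delta>0$ for small $\mu>0$ and $Q\neq0$. At $a=0$, Eq. (12) reduces to the value $3\mu Q^2|\mathbf b|/\tilde r^4$ of Ref. [17].

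## 4 Polarization-resolved images near the critical curves

For each mode, let $\mathbf c(\psi)$ be the point of its critical curve with outward normal $\mathbf n(\psi)$, and let $\varrho(\psi)$ be the radius of curvature there. We use the moving coordinates

$$\mathbf b=\mathbf c(\psi)+x\,\mathbf n(\psi),\qquad d^2b=(\varrho+x)\,dx\,d\psi.\tag{13}$$

The central estimate is the following. For every $\epsilon>0$ there are $x_0,\mu_0,C>0$ such that

$$\big|(x\partial_x)^l\,\partial_\psi^m\,\partial_\mu^n I_\pm\big|\le C|x|^{-\epsilon},\qquad l+m+n\le6,\tag{14}$$

for $0<|x|\le x_0$ and $|\mu|\le\mu_0$. The $\mu$ derivative is taken at fixed $(x,\psi)$. At fixed $\mathbf b$ it would generally grow like $1/|x|$.

To prove Eq. (14), we split each ray into its approach to the box, its passage through it and its departure.

The approach takes a bounded time. Its contribution to the intensity and its entry data are regular in $(x,\psi,\mu)$. At entry, $\tilde X$ equals $x$ times a positive regular function. Thus $\ell=\ln|\tilde X|$ and $w=(\mu,\tilde Y,\omega)$ have bounded derivatives under $x\partial_x$, $\partial_\psi$ and $\partial_\mu$.

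During the passage, the equations take the form

$$\dot\ell=\Lambda_1(\pm e^\ell,w),\qquad \dot w=\mathcal F(\pm e^\ell,w),\tag{15}$$

and their right sides have bounded derivatives in $(\ell,w)$. Every derivative with respect to $\ell$ carries a factor $\tilde X$. At $\tilde X=\tilde Y=\mu=0$, the linearized system is therefore block triangular in the order $(\mu,\tilde Y,\omega,\ell)$. Its diagonal blocks are $0$, $-\gamma$, the linearized flow on $\mathcal T$, and $0$. Its solutions grow at most polynomially.

Fix $\epsilon'<\gamma_0\epsilon/6$. We can choose $\tau_*$ so that this linearized evolution has norm at most $\frac12e^{\epsilon'\tau_*}$ after time $\tau_*$, uniformly on $\mathcal T$. By continuity, the norm is at most $e^{\epsilon'\tau_*}$ on every such segment in $\mathcal N$ once $d$ and $\mu_0$ are small. Multiplying these bounds shows that the first derivative of the flow is $O(e^{\epsilon'\tau})$.

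A derivative of order $p\ge2$ solves the same linear equation, with a source built from products of lower derivatives. By induction this source is $O(e^{p\epsilon'\tau})$. Variation of constants then bounds the derivative by $C_pe^{p\epsilon'\tau}$. By Eq. (11), the passage lasts at most $\gamma_0^{-1}\ln(C/|x|)$.

The departure begins at $|\tilde X|=d$. At $\mu=0$, Eq. (9) carries the ray transversally to $r_1$ or $r_2$ in a bounded time. After a further reduction of $\mu_0$, the same holds for the perturbed rays.

Differentiating Eq. (3) at most six times now gives the bound

$$C\,\big(1+|\ln|x||\big)\,|x|^{-6\epsilon'/\gamma_0},$$

which proves Eq. (14). Rays with $|x|\ge x_0/2$ spend a uniformly bounded time in the emitting region, so that part of the image has uniformly bounded derivatives. No subring has been discarded.

Thin disks are included when the metrics are reflection symmetric and the observer is outside the equatorial plane. In the box, $\xi$ is conserved and $\eta$ stays close to its positive critical value, so the crossings are uniformly transverse. Elsewhere this follows by compactness, since a ray tangent to the plane remains in it. Spreading a smooth disk emissivity along the flow, with a bump function of unit integral, gives a smooth $j_\pm$ with exactly the same image.

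We also need the profile of the total image $I$ at $\mu=0$. Fix $\psi$. In Eq. (9), $\Lambda=\gamma+O(|X|+|Y|)$, and the radial contribution to the azimuthal velocity also differs from its shell value by $O(|X|+|Y|)$. The critical ray therefore converges exponentially to a definite bound ray $\Phi^\tau\omega_0$, with $Y\simeq Y_0e^{-\gamma\tau}$. The closure $\mathbb T$ of that bound ray is a circle or a two-torus, on which the flow is a translation with dense orbits.

For each $\omega\in\mathbb T$ there are two departing rays, $\Psi^{\rm out}_\tau\omega$ and $\Psi^{\rm in}_\tau\omega$, with $Y=0$. They approach $\Phi^\tau\omega$ as $\tau\to-\infty$, with $X\simeq e^{\gamma\tau}$ and $X\simeq-e^{\gamma\tau}$, respectively. Their regularized intensities are

$$G^{\rm out,in}(\omega)=\int_{-\infty}^{\infty}\Big[j(\Psi_\tau^{\rm out,in}\omega)-\Theta(-\tau)\,j(\Phi^\tau\omega)\Big]d\tau.\tag{16}$$

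These functions are smooth on $\mathbb T$, because the integrand and its derivatives decay exponentially.

The ray at distance $x$ from the curve has $XY=|\nabla\mathcal D|\,x+O(x^2)$. Define

$$T=\gamma^{-1}\ln(x_*/|x|),\qquad x_*=Y_0/|\nabla\mathcal D|.$$

Up to time $T/2$, both $|X|$ and its time integral are $O(|x|^{1/2})$. The equation for $\ln Y$ then shows that $Y$ differs from its critical-ray value by a factor $1+O(|x|^{1/2})$. At $T/2$, conservation of $XY$ gives $X=\operatorname{sgn}(x)\,e^{\gamma(\tau-T)}[1+O(|x|^{1/2})]$. The same argument applies afterward with $X$ and $Y$ interchanged.

Angular errors grow at most linearly. The ray consequently stays within $O(|x|^{1/2}T)$ of the critical ray before $T/2$, and of $\Psi_{\tau-T}\Phi^T\omega_0$ afterward. Integration of $j$ gives

$$I(x,\psi)={\rm const}+\int_0^Tj(\Phi^\tau\omega_0)\,d\tau+G^{\rm out,in}(\Phi^T\omega_0)+O(|x|^{1/3}).\tag{17}$$

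The labels "out" and "in" apply for $x>0$ and $x<0$. The constant is the same on both sides.

## 5 Interferometric visibility and the beat law

Let $0<\epsilon<1/2$ and $k\ge1$. We first record an elementary Fourier estimate. If $v(x)$ is supported in $|x|\le x_0$ and $|(x\partial_x)^lv|\le C|x|^{-\epsilon}$ for $l\le2$, then

$$\Big|k\int v\,e^{-ikx}dx\Big|\le C'k^\epsilon.\tag{18}$$

To see this, split $v$ smoothly at $|x|\sim1/k$. The inner part contributes $O(k\cdot k^{-1+\epsilon})$. Two integrations by parts bound the outer part by $Ck^{-1}\int_{1/k}^{\infty}x^{-2-\epsilon}dx=O(k^\epsilon)$.

Choose a smooth cutoff $\chi(x)$ supported in $|x|<x_0$ and equal to one for $|x|\le x_0/2$. The regular image $(1-\chi)I_\pm$ contributes $O(k^{-6})$ to the visibility. In the remaining integral, the phase is

$$\mathbf n(\varphi)\cdot\mathbf b=\mathbf n(\varphi)\cdot\mathbf c(\psi)+x\cos(\psi-\varphi).\tag{19}$$

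Its $\psi$ derivative is $-(\varrho+x)\sin(\psi-\varphi)$. For every $x$, the only stationary points are $\psi=\varphi$ and $\psi=\varphi+\pi$, and both are nondegenerate. The phases there are $h_\pm(\varphi)+x$ and $-h_\pm(\varphi+\pi)-x$.

We apply stationary phase in $\psi$, keeping three terms. The remainder is bounded by $Ck^{-3}$ times the $C^6$ norm of the amplitude [24, Theorem 7.7.5]. By Eq. (14), it is integrable in $x$ and contributes $O(k^{-3})$. The third term is $O(k^{-5/2})$, and Eq. (18) makes the second $O(k^{-5/2+\epsilon})$. Hence

$$k^{3/2}V_\pm=A_\pm(k,\varphi)\,e^{-ikh_\pm(\varphi)}+\overline{A_\pm(k,\varphi+\pi)}\,e^{ikh_\pm(\varphi+\pi)}+O(k^{-1+\epsilon}).\tag{20}$$

The amplitude is the transverse transform of the whole subring sequence:

$$A_\pm(k,\varphi)=e^{i\pi/4}\,k\int\sqrt{2\pi(\varrho+x)}\;\chi(x)\,I_\pm(x,\varphi)\,e^{-ikx}\,dx.\tag{21}$$

On this expression, $k\partial_k$ acts as $-x\partial_x$ on the factor multiplying $e^{-ikx}$. Equations (14) and (18) therefore give

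$$|A_\pm|+|k\partial_kA_\pm|+|\partial_\mu A_\pm|\le Ck^\epsilon.\tag{22}$$

Let $A$ be the amplitude (21) of the total Kerr-Newman image. Both modes have amplitude $A/2$ at $\mu=0$, so $A_\pm=A/2+O(|\mu|k^\epsilon)$. Adding and subtracting Eq. (20) proves the main result.

**For every subextremal Kerr-Newman background, every inclination, every geometry and source allowed in Section 2, and every $0<\epsilon<1/2$, there is $\mu_0>0$ such that**

$$\boxed{\begin{aligned}
k^{3/2}V_I&=A_1e^{-ik\bar h_1}\cos\frac{k\delta_1}{2}+\overline{A_2}\,e^{ik\bar h_2}\cos\frac{k\delta_2}{2}+O(\mathcal R),\\
k^{3/2}V_P&=-iA_1e^{-ik\bar h_1}\sin\frac{k\delta_1}{2}+i\,\overline{A_2}\,e^{ik\bar h_2}\sin\frac{k\delta_2}{2}+O(\mathcal R),\\
\mathcal R&=k^\epsilon\big(|\mu|+k^{-1}\big),
\end{aligned}}\tag{23}$$

**uniformly for $|\mu|\le\mu_0$, $k\ge1$ and all $\varphi$.** The subscripts 1 and 2 denote evaluation at $\varphi$ and $\varphi+\pi$.

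For $Q\ne0$, the first beat occurs at $k\sim1/|\mu|$. The error is small throughout $1\ll k\ll|\mu|^{-1/\epsilon}$, a range containing of order $|\mu|^{1-1/\epsilon}$ beats. If $\delta$ is replaced by its first-order value (12), the additional phase error is $O(k\mu^2)$.

We next compute $A$ and check that the leading terms do not vanish. At fixed $\varphi$, expand the smooth functions on $\mathbb T$ in Fourier series:

$$j(\Phi^\tau\omega_0)=\sum_mj_me^{i\gamma\nu_m\tau},\qquad G^{\rm out,in}(\Phi^\tau\omega_0)=\sum_mG_m^{\rm out,in}e^{i\gamma\nu_m\tau}.$$

The coefficients decay rapidly. Since the orbit is dense in $\mathbb T$, $\nu_m=0$ only for $m=0$. Each harmonic in Eq. (17) is a power $(x_*/|x|)^{i\nu_m}$, and its transform follows from

$$k\int_0^\infty\chi(\pm x)\,x^{-i\nu}e^{\mp ikx}dx=\mp i\,\Gamma(1-i\nu)\,e^{\mp\pi\nu/2}k^{i\nu}+O\Big(\frac{1+\nu^2}{k}\Big).\tag{24}$$

The cutoff error comes from two integrations by parts. The same estimate is uniform for the combination $(x^{-i\nu}-1)/\nu$, so small frequencies cause no difficulty.

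The remainder in Eq. (17) also obeys the $x$-derivative bounds (14), and at $\mu=0$ we may take $\epsilon=1/16$. Repeating the proof of Eq. (18), with the split at $|x|\sim k^{-7/8}$, bounds its contribution by $O(k^{-1/16})$. The same bound covers the replacement of $\varrho+x$ by $\varrho$. Thus

$$\begin{aligned}
A(k,\varphi)&=e^{i\pi/4}\sqrt{2\pi\varrho}\;\mathcal S(k)+O(k^{-1/16}),\\
\mathcal S(k)&=\sum_m\Gamma(1-i\nu_m)\left[\frac{2\sinh(\pi\nu_m/2)}{\gamma\nu_m}\,j_m-ie^{-\pi\nu_m/2}G_m^{\rm out}+ie^{\pi\nu_m/2}G_m^{\rm in}\right](kx_*)^{i\nu_m}.
\end{aligned}\tag{25}$$

The series converges absolutely because $|\Gamma(1-i\nu)|e^{\pi|\nu|/2}\le C(1+|\nu|)^{1/2}$. It is a quasi-periodic function of $\ln k$, with mean

$$\lim_{L\to\infty}\frac1L\int_0^L\mathcal S(e^t)\,dt=\frac{\pi j_0}{\gamma}-i\big(G_0^{\rm out}-G_0^{\rm in}\big).\tag{26}$$

Here $j_0$ is the emissivity averaged along the bound ray. It is positive whenever the source emits along that ray. Quasi-periodicity then implies $|\mathcal S|\ge\pi j_0/(2\gamma)$ on intervals of fixed length in $\ln k$ that recur with bounded gaps. The $k^{-3/2}$ scale of Eq. (23) is therefore attained.

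If $j$ depends only on $r$ and is positive on the shell, $\mathcal S$ is a nonzero constant. For all nearby emissivities, $\mathcal S$ stays away from zero at every baseline.

The beat can be read without an absolute visibility phase. Let $\langle\cdot\rangle$ denote an average over one fast fringe, of length $2\pi/(\bar h_1+\bar h_2)$ in $k$. The slow factors in Eq. (23) change by $O(\mathcal R)$ over a fringe, so

$$k^3\langle|V_I|^2\rangle=|A_1|^2\cos^2\frac{k\delta_1}{2}+|A_2|^2\cos^2\frac{k\delta_2}{2}+O(k^\epsilon\mathcal R).\tag{27}$$

The same formula holds for $V_P$ with sines. Every baseline direction thus carries two beat spacings:

$$\Delta u_1=\frac{D}{|\delta(\varphi)|},\qquad \Delta u_2=\frac{D}{|\delta(\varphi+\pi)|}.\tag{28}$$

Both are independent of the source. When both amplitudes are nonzero, the leading term of Eq. (27) can vanish only if $\delta_1/\delta_2$ is a ratio of odd integers. Unequal spacings therefore generally fill in the beat nulls.

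For a spherical black hole or an on-axis observer, $\delta_1=\delta_2$. Wherever $|A_1|^2+|A_2|^2$ is bounded below, the source then cancels from the ratio

$$\frac{\langle|V_P|^2\rangle}{\langle|V_I|^2\rangle+\langle|V_P|^2\rangle}=\sin^2\frac{k\delta}{2}+O(k^\epsilon\mathcal R).\tag{29}$$

An edge-on observer shows the size of the spin effect. For a baseline perpendicular to the spin, the tangent points belong to the prograde and retrograde equatorial light rings. Equations (6), (8) and (12) give

$$\delta=\frac{12\mu Q^2\,\Delta(\tilde r)^{3/2}}{\tilde r^4(\tilde r-M)^2}+O(\mu^2).\tag{30}$$

At small charge, $\Delta(\tilde r)\to\tilde r(\tilde r-M)^2/(4M)$, so $\delta\propto(\tilde r-M)/\tilde r^{5/2}$. For $a=M/\sqrt2$ the two radii are $2M$ and $(2+\sqrt3)M$. In this limit the beat spacings differ by the factor $(7+4\sqrt3)/8\simeq1.74$.

## 6 The static magnetic black hole at finite coupling

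For the solution used in Refs. [7,17], the coupling need not be small. Its lapse is

$$f=1-\frac{2M}{r}+q\Big(1-\frac{2s}{5}\Big),\qquad q=\frac{Q^2}{r^2},\quad s=\frac{\mu Q^2}{r^4}.\tag{31}$$

Expanding Eq. (1) to second order in a wave gives a uniaxial medium. The transverse and radial permittivities are $1-4s$ and $1+10s$. The corresponding inverse permeabilities are $1-4s$ and $1-12s$. The optical potentials are therefore

$$U_\pm=\frac{fw_\pm}{r^2},\qquad w_+=\frac{1-4s}{1+10s},\qquad w_-=\frac{1-12s}{1-4s}.\tag{32}$$

These are the unexpanded factors of Ref. [17], and they are exact for the polynomial Lagrangian (1). We consider the whole admissible domain: $\mu>0$, $Q\ne0$, and a simple outer horizon at which $s<1/12$.

We first show that each potential has a single nondegenerate maximum. Let a prime denote $d/d\ln r$, and put

$$\Xi=f+f'=1-q(1-2s),\qquad \Xi'=2q(1-6s),\qquad \Xi''=4q(18s-1).$$

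The function $\Xi$ is positive at the horizon and increasing. Hence $rf=\int_{r_h}^r\Xi\,dr\le(r-r_h)\Xi$. It follows that $y=f'/f$ exceeds 2 for $r<3r_h/2$.

With $\sigma=\Xi'/\Xi>0$, one has $y'=(1+y)(\sigma-y)$, and $y>\sigma$ near the horizon. At a first point where $y=\sigma$, we would need $\sigma'\ge0$. This means

$$0<\sigma\le\frac{\Xi''}{\Xi'}=\frac{2(18s-1)}{1-6s}<2.$$

It forces $s>1/18$, so $r<(3/2)^{1/4}r_h$ and $y>2$, a contradiction. Thus $y'<0$ throughout the exterior.

The remaining logarithmic derivatives are

$$(\ln w_+)'=\frac{56s}{(1-4s)(1+10s)},\qquad(\ln w_-)'=\frac{32s}{(1-4s)(1-12s)}.$$

Both are positive and decrease with $r$. Therefore $(\ln U_\pm)'=y-2+(\ln w_\pm)'$ decreases from $+\infty$ to $-2$ with strictly negative derivative. Each mode has exactly one light ring, and it is nondegenerate.

At either ring $y<2$, so $r>3r_h/2$ and $s<4/243$. There $w_--w_+$ has the sign of $6s-136s^2$, which is positive. The critical impact parameters $b_\pm=(\max U_\pm)^{-1/2}$ consequently satisfy $b_+>b_-$.

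Each mode now has a Hamiltonian of the form (5). The replacements are $\Delta\to r^2f/w_\pm$ and $W^2\to1/U_\pm$, with $\mathcal K$ the squared angular momentum. The critical curves are circles and the bound rays are closed. The derivations of Eqs. (14) and (20)-(25) apply to each mode separately, omitting the $\mu$ derivatives and the comparison (23).

Equation (20) therefore holds with $h_\pm=b_\pm$ at arbitrarily long baselines, and each mode has its own log-periodic amplitude $\mathcal S_\pm$. When these amplitudes have no zeros, Eq. (22) shows that the relative phase of the two modes has $k$ derivative $b_+-b_-+O(k^{-1+\epsilon})$. Successive points of destructive interference are spaced by

$$\Delta u=\frac{D}{b_+-b_-}\left[1+O(k^{-1+\epsilon})\right].\tag{33}$$

For $Q=M$, $\mu=0.02M^2$ and $D=100M$, Ref. [17] lists a leading-order spacing of $6666.67$ and an unexpanded thin-ring spacing of $7157.11$. For the Lagrangian (1) and the sources just described, the second is the asymptotic spacing of the complete image.

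## 7 Conclusion

We have proved that the birefringent beat is a property of the complete black hole image. It survives finite subring widths, the infinite subring sum, arbitrary inclination and nonseparable rotation. The full image decays as $k^{-3/2}$, whereas two thin circles give $k^{-1/2}$. Its source dependence is confined to the slowly varying amplitude (25). Rotation produces two beat spacings on each baseline, and the sum and difference of the mode images beat in antiphase. For the static solution, the spacing is controlled at finite coupling across the admissible domain.

The rotating result assumes a smooth family of photon metrics. We have not constructed the corresponding solutions of the field equations. The threshold $\mu_0$ is not explicit, and the estimates are not uniform near extremality.

The sources must be smooth and vanish near the horizon and at large radius, so the prescribed emitters of Ref. [17] are covered only after a smooth cutoff. Absorption, mode conversion, wave effects and higher-order terms of the quantum effective action are omitted. These effects, together with instrumental sensitivity, would have to be included before the two spacings could be used to constrain the coupling.
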